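\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fire}{\mathrm{Fire}}
\let\phi=\varphi

\title{The Locality of Proof Systems for Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A proof system for majority is a map whose range is exactly the set
  of $n$-bit strings with at least $n/2$ ones. Its locality is the
  largest number of input bits on which one output bit depends. The
  optimal locality was known to lie between $\Omega(\sqrt{\lg n})$ and
  $O(\lg^2 n)$.

  We determine it up to a power of $\lg\lg n$: locality $\Omega(\lg n)$
  is necessary, and $O(\lg n\,(\lg\lg n)^4)$ is sufficient. When the
  output bits may probe the input adaptively, we determine the
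  complexity up to a constant factor. It is $\Theta(\sqrt{\lg n})$ bit
  probes, and $\Theta(1+\sqrt{(\lg n)/w})$ probes to cells of $w$ bits.
\end{abstract}

\section{Introduction}

\subsection{The Complexity of Certifying Majority}

Suppose that $n$ output bits are computed from a common memory, each
after looking at a few memory bits. The strings that come out, over all
possible memory contents, must be exactly those with at least $n/2$
ones. How many bits must an output look at? Such a map is called a
\emph{proof system} for majority, since the memory proves that the
output belongs to the language. It has \emph{locality} $t$ if every
output is a function of $t$ fixed memory bits. The model is non-uniform,
and neither memory size nor computation is charged.

Local proof systems were introduced by Beyersdorff et al.~\cite{bdk}.
They can be seen as a version of local sampling~\cite{viola} in which the
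support must be matched exactly and the probabilities do not matter.
Parity, and even some NP-complete languages, have proof systems of
constant locality. Majority does not: the argument of \cite{bdk} gives a
lower bound of $\Omega(\lg^* n)$. Krebs, Limaye, Mahajan and
Sreenivasaiah~\cite{klms} gave a system of locality $O(\lg^2 n)$. Filmus,
Leigh, Riazanov and Sokolov~\cite{flrs} raised the lower bound to
$\Omega(\sqrt{\lg n})$, which left the exponent of $\lg n$ anywhere
between $1/2$ and $2$.

We improve both bounds, and show that the exponent is $1$:

\begin{theorem} \label{thm:local}
Every proof system for majority has locality $\Omega(\lg n)$. There is
one with locality $O(\lg n\,(\lg\lg n)^4)$.
\end{theorem}

The lower bound holds even for the average output, and the upper bound
holds for any threshold in place of $n/2$. We do not know whether the
factors of $\lg\lg n$ can be removed.

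It is equally natural to let each output be a decision tree, which probes
the memory adaptively. For bit probes, the bound of \cite{flrs} implies
that $\Omega(\lg\lg n)$ probes are needed, and a simple scheme with
pointers uses $O(\lg n)$. Here we obtain a tight bound for every cell
size:

\begin{theorem} \label{thm:adaptive}
With cells of $w \ge 1$ bits, the optimal worst-case number of adaptive
probes per output in a proof system for majority is
$\Theta\big(1+\sqrt{(\lg n)/w}\,\big)$.
\end{theorem}

In particular, adaptivity saves a quadratic factor in the number of bit
probes.

\subsection{Techniques for Local Proof Systems}

The lower bound of \cite{flrs} first considers memory bits that affect
few outputs, and then counts the pairs in which a memory bit affects an
output. We also classify cells by the number of outputs they affect. The
new step is a hitting set argument. It finds one output string that
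defeats all settings of the frequently read cells, and it can be run at
many scales at once. We then charge a constant fraction of the outputs
one probe per scale, as in P\v{a}tra\c{s}cu's lower bound for succinct
rank~\cite{patrascu}.

The system of \cite{klms} stores a binary tree of counts, and each output
checks the $\lg n$ counts above it. Our non-adaptive system keeps the
tree, but stores numbers of only $O((\lg\lg n)^2)$ bits. This causes
rounding errors, while majority must be exact. We arrange that each unit
of error can be repaired at any one of many outputs, and build a second
network that exploits this freedom.

In the adaptive system, an output has too few probes to verify a count.
It only makes spot checks, in the manner of a PCP of
proximity~\cite{bghsv,dr}, and it picks them by an expander
walk~\cite{aks}. A corrupt memory may fool some outputs, but we ensure
that it alarms at least as many others.

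\paragraph{Conventions.}
Let $k = \lfloor n/2 \rfloor$, and say that an output \emph{fires} if its
value is zero. We need that at most $k$ outputs fire on every memory
(\emph{soundness}), and that every set of at most $k$ outputs is the
firing set of some memory (\emph{completeness}). In our constructions, we
prove completeness only for sets of size exactly $k$. As in \cite{klms},
the smaller sets are obtained by giving each output a private bit that
can stop it from firing. We assume throughout that $n$ is large.

\section{The Lower Bounds}

\subsection{Summing over Scales}

Fix a proof system with $w$-bit cells. The \emph{degree} of a cell is the
number of outputs whose decision tree mentions it. Given thresholds
$\Delta \le \Delta'$, call a cell \emph{rare} if its degree is at most
$\Delta$, \emph{popular} if its degree exceeds $\Delta'$, and
\emph{intermediate} otherwise. Let $N_j$ consist of the output $j$ and
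all outputs whose tree shares a rare cell with the tree of $j$.

Both lower bounds follow from the next lemma, which is proved in
Section~\ref{sec:hit}.

\begin{lemma} \label{lem:scale}
Suppose there are $p$ popular cells, and let $X = \{ j : |N_j| \le K\}$
for some $K \ge 1$. There is a set $Z$ of at most $8(wp+1)K$ outputs with
the following property. On any memory whose firing set has size $k$ and
is disjoint from $Z$, at most $n/8$ outputs of $X$ fire without probing
an intermediate cell.
\end{lemma}

By completeness, such a memory exists whenever $|Z| \le n/2$.

\paragraph{Non-adaptive probes.}
Let $w=1$ and let the locality be $t$, so the degrees sum to at most
$nt$. Take $\Delta' = \Delta$, so that no cell is intermediate. Let
$p_\Delta$ be the number of popular cells, and let
\[ B_\Delta ~=~ n + \sum_{c \,:\, \deg(c) \le \Delta} \deg(c)^2
   ~\ge~ \sum_j |N_j|. \]
With $K = 8B_\Delta/n$, at most $n/8$ outputs lie outside $X$. If we had
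$|Z| \le n/2$, the lemma would give $k \le n/8 + n/8$, which is false.
Hence $(p_\Delta+1) B_\Delta > n^2/128$, and by the inequality of
arithmetic and geometric means,
\[ \Delta\,(p_\Delta+1) + B_\Delta/\Delta ~>~ n/6. \]

Sum this over all powers of two $\Delta \le n$. On the left, a cell of
degree $D$ contributes
$\sum_{\Delta < D} \Delta + \sum_{\Delta \ge D} D^2/\Delta \le 4D$. The
remaining terms $\Delta + n/\Delta$ add up to at most $4n$. Thus
$4nt + 4n \ge \frac{1}{6} n \lg n$, which is the lower bound of
Theorem~\ref{thm:local}.

\paragraph{Adaptive probes.}
Now let every output make at most $t$ probes; clearly $t \ge 1$. A tree
mentions at most $Q = 2^{wt}$ cells. Let $G = 128\,twQ^2$, and suppose
that $G^{2t} \le n$.

For $i = 0, \dots, 2t-1$, apply the lemma with $\Delta = G^i$,
$\Delta' = G^{i+1}$ and $K = 2Q\Delta$. Then $X$ contains all outputs.
Since $p \le nQ/\Delta'$ and $\Delta' \le n$, we have
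$wp+1 \le 2wnQ/\Delta'$, so the set $Z$ has size at most
$32wQ^2 n/G = n/(4t)$. The $2t$ sets together contain at most $n/2$
outputs, so some memory has a firing set of size $k$ that avoids all of
them.

On this memory, for every $i$, at least $k - n/8 > k/2$ of the firing
outputs probe a cell with degree in $(G^i, G^{i+1}]$. These ranges are
disjoint, so the $k$ firing outputs make more than $tk$ probes, a
contradiction. Therefore $2t \lg G > \lg n$. As $\lg G = O(wt)$, we get
$wt^2 = \Omega(\lg n)$, which is the lower bound of
Theorem~\ref{thm:adaptive}.

\subsection{A Hitting Argument} \label{sec:hit}

We now prove Lemma~\ref{lem:scale}. For an assignment $\pi$ to the
popular cells, let $A_\pi$ be the set of $j \in X$ that fire without
probing an intermediate cell on \emph{some} memory extending $\pi$. There
are at most $2^{wp}$ such sets.

Draw $8(wp+1)$ outputs uniformly at random. A fixed set of more than
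$n/8$ outputs is missed with probability at most $e^{-(wp+1)}$. Hence
there is a set $J \subseteq X$ of size at most $8(wp+1)$ that meets every
$A_\pi$ of size more than $n/8$. Let $Z = \bigcup_{j \in J} N_j$.

Take a memory $y$ whose firing set $U$ has size $k$ and avoids $Z$, and
let $\pi$ be its popular part. Suppose that some $j$ lies in
$J \cap A_\pi$, and let $y'$ be a memory witnessing $j \in A_\pi$. Copy
from $y'$ into $y$ the rare cells mentioned by the tree of $j$. Now $j$
sees the same values as on $y'$, so it fires. No output of $U$ is
affected, because $U$ is disjoint from $N_j$. Since $j \notin U$, at
least $k+1$ outputs fire, contradicting soundness.

Thus $J$ misses $A_\pi$, and $|A_\pi| \le n/8$. Every output of $X$ that
fires on $y$ without probing an intermediate cell belongs to $A_\pi$, so
the lemma follows.

\section{The Non-Adaptive Upper Bound}

\subsection{A Rounding Bound}

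Set
\[ h = \lceil \lg n \rceil, \qquad H = 4h, \qquad
   \Lambda = (8h)^{\lceil \lg h \rceil} h^3, \qquad R = 8H^2 \Lambda. \]
The memory will hold floating point numbers, taken from the set
\[ \F = \{\, m \cdot 2^e : m \in \{0,\dots,R\},\ e \in \{0,\dots,h\} \,\}. \]
Every real $x \in [0,n]$ is within $\max\{\frac12, x/R\}$ of an element
of $\F$.

A \emph{token network} is a directed acyclic graph of out-degree at most
two, with a designated source, in which the $n$ outputs are sinks. The
source receives $k$ tokens. Every node pools the tokens it receives, and
a node with one outgoing edge forwards all of them. A node with two
outgoing edges is a \emph{splitter}. The memory gives it a \emph{label},
which consists of one of its edges and a number $x \in \F$. The splitter
sends $x$ tokens along that edge (or all its tokens, if it has fewer),
and the rest along the other edge. An output fires if it receives a
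token.

Tokens are never created, so every token network is sound. A label takes
$O(\lg \Lambda) = O(\lg^2 h)$ bits, with invalid bit patterns read as
some fixed label. An output depends only on the labels of the splitters
from which it can be reached.

In a binary tree of splitters, we can deliver one token each to any set
of at most $R$ leaves, since all the counts involved lie in $\F$. Larger
sets can be handled if there is some slack:

\begin{lemma} \label{lem:round}
Consider a binary tree of splitters of depth less than $H$. Some leaves
are \emph{mandatory} and some are \emph{optional}, at most $n$ in all.
Suppose the node $v$ has $a_v$ mandatory and $f_v$ optional leaves below
it, and let $b_v = a_v + f_v$. Assume that
\[ f_v \ge 4H b_v / R \qquad \text{whenever } b_v > R. \]
Then we can choose the labels, and supply the root with a number of
tokens in $\F$, so that all mandatory leaves and at least a quarter of
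the optional leaves receive one token each, and all other leaves receive
none.
\end{lemma}

\begin{proof}
Call $v$ \emph{large} if $b_v > R$. A node that is not large can
distribute any integer supply in $[a_v, b_v]$. In particular, if the root
is not large, we serve all mandatory and optional leaves.

Otherwise we proceed from the top. We maintain that a large node $v$ at
depth $i$ has supply $t_v = a_v + \theta_v f_v$, where
$|\theta_v - \frac12| \le \frac{i+1}{4H} \le \frac14$. By assumption,
changing $t_v$ by $b_v/R$ changes $\theta_v$ by at most $\frac{1}{4H}$.
At the root $v$, we may therefore round $a_v + f_v/2$ to the nearest
element of $\F$.

Let $v$ be large, with children $u$ and $u'$, where $b_u \le b_{u'}$. If
$u'$ is not large, split $t_v$ into any two integers in $[a_u,b_u]$ and
$[a_{u'},b_{u'}]$. If $u'$ is large, send to $u$ the element of $\F$
nearest to $a_u + \theta_v f_u$, and send the rest to $u'$. The rounding
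error is at most $\max\{\frac12, b_u/R\} \le b_{u'}/R$, so the invariant
holds at $u'$. If $u$ is large, the error is at most $b_u/R$, and the
invariant holds at $u$. If $u$ is not large, we rounded to the nearest
integer, so its supply lies in $[a_u,b_u]$.

Finally, $\theta \ge \frac14$ at the root, so at least a quarter of the
optional leaves are served.
\end{proof}

\subsection{Repairing the Errors}

Let $g = \lceil \lg \Lambda \rceil + 1 = \Theta(\lg^2 h)$ and
$r = \lceil \lg (h/g) \rceil$. Define $s_0 = h$ and
$s_{i+1} = \lceil s_i/2 \rceil + g$. By induction,
$s_i \le h/2^i + 2g + 1$. In particular, $s_i \le h$ for all $i$, and
$s_r = O(g)$.

We use layers of vertices $V_0, \dots, V_{r+1}$. The layer $V_0$ is the
set of outputs, $|V_i| = 2^{s_i}$ for $1 \le i \le r$, and $V_{r+1}$
consists of $P = 64h$ \emph{roots}. Each vertex of $V_i$ has some
\emph{candidate parents} in $V_{i+1}$: two if $i < r$, and $D = s_r+2$ if
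$i = r$. Once every vertex selects one candidate, each output leads to
one root. The following lemma is proved in Section~\ref{sec:wire}.

\begin{lemma} \label{lem:wire}
The candidates can be fixed so that the following holds. For any family
of at most $n$ sets of outputs, each of size at least $\Lambda$, there is
a selection of parents under which every set in the family leads to more
than $P/2$ distinct roots.
\end{lemma}

\paragraph{The network.}
Each vertex $y \in V_{i+1}$ forwards its tokens to its own binary tree of
splitters. This tree has depth at most $s_i$, and its leaves are the
vertices that have $y$ as a candidate. (If there are none, $y$ is a
sink.) There is also a \emph{main tree}, of depth at most $h$, whose
leaves are all the outputs. The source feeds a chain of $P$ splitters.
The $i$-th of these has an edge to the $i$-th root, and the end of the
chain feeds the main tree.

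An output can be reached from at most $2^i$ vertices of $V_i$, for
$i \le r$. The number of trees above it thus doubles in each layer, while
their depth roughly halves. The number of splitters above it is at most
\[ h + P + \sum_{i<r} 2^{i+1} s_i + 2^r D s_r ~=~ O(hg). \]
Labels have $O(g)$ bits, so the locality is
$O(hg^2) = O(\lg n\,(\lg\lg n)^4)$. It remains to deliver one token to
each element of a given set $U$ of $k$ outputs.

\paragraph{The main tree.}
Let $b_v$ be the number of elements of $U$ below the node $v$ of the main
tree. Call $v$ \emph{heavy} if $b_v > \Lambda$. A \emph{cluster} is the
set of elements of $U$ below a heavy node with no heavy child. Clusters
are disjoint, and their sizes lie between $\Lambda$ and $2\Lambda$. Make
one element of each cluster optional, and the rest of $U$ mandatory.

The subtree of a heavy node $v$ contains $f_v$ clusters, and hence at
most $Hf_v$ heavy nodes. Every element of $U$ in this subtree lies below
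a non-heavy child of a heavy node. Therefore $b_v \le 2\Lambda H f_v$,
that is, $f_v \ge 4Hb_v/R$.

By Lemma~\ref{lem:round}, the main tree can serve all of $U$, except for
one element from each of some $z$ clusters. Call these clusters
\emph{short}. A cluster has at most $R$ elements, so by relabeling its
subtree we can leave out \emph{any} one of its elements in place of the
optional one. It is now enough to serve, from the roots, exactly one
element of our choice in each short cluster.

\paragraph{The short clusters.}
Select parents by applying Lemma~\ref{lem:wire} to the short clusters.
Each root $y$ now spans a tree $T_y$. It consists of the tree of $y$, the
trees of the vertices that selected $y$, and so on down to the outputs. A
vertex that selected a different parent is treated as a leaf, and gets no
token through this tree. The trees $T_y$ have disjoint sets of splitters.
Ignoring nodes that only forward tokens, their depth is at most
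$\sum_{i \le r} s_i < H$.

We serve the short clusters in passes, each using a new root. While at
most $P/4$ roots have been used, every unserved cluster leads to more
than $P/4$ unused roots. Hence, for some unused root $y$, the tree $T_y$
reaches at least a quarter of the unserved clusters. In $T_y$, mark as
optional one element from each of these clusters, and make no leaf
mandatory. The assumption of Lemma~\ref{lem:round} holds because
$R \ge 4H$. Thus the pass serves at least $1/16$ of the unserved
clusters, using a supply from $\F$.

Since $n\,(15/16)^{16h} < 1$, we finish within $16h = P/4$ passes. The
chain sends each used root its supply, and sends nothing to the other
roots. These supplies add up to $z$, so exactly $k-z$ tokens reach the
main tree, as required. This proves the upper bound of
Theorem~\ref{thm:local}. The value of $k$ played no role.

\subsection{A Wiring Argument} \label{sec:wire}

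We now prove Lemma~\ref{lem:wire}. All candidates are drawn independently
and uniformly at random.

\paragraph{The candidates.}
Let $i<r$, and let $\phi_1, \phi_2 : V_i \to V_{i+1}$ give the two
candidates. We want that, for every integer $1 \le \lambda \le \Lambda$,
\begin{equation} \label{eq:spread}
 S \subseteq V_i,\ |S| \ge 2h\lambda \quad\Longrightarrow\quad
 \max\{|\phi_1(S)|, |\phi_2(S)|\} > \lambda.
\end{equation}
Fix sets $A_1, A_2 \subseteq V_{i+1}$ of size $\lambda$. Since
$|V_{i+1}| \ge 2\Lambda\sqrt{|V_i|}$, a vertex $x$ has both
$\phi_1(x) \in A_1$ and $\phi_2(x) \in A_2$ with probability at most
$1/(4|V_i|)$. The probability that $2h\lambda$ vertices do so is at most
$4^{-2h\lambda}$. There are at most $2^{2h\lambda}$ pairs $(A_1,A_2)$,
and $\sum_{\lambda \ge 1} 4^{-h\lambda} < 1$. Hence some choice satisfies
\eqref{eq:spread}.

In the last layer we want that, for every set $Y$ of $P/2$ roots, fewer
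than $P$ vertices of $V_r$ have all their candidates in $Y$. This fails
with probability at most $2^P (2^{s_r} 2^{-D})^P = 2^{-P}$. Fix
candidates that have both properties.

\paragraph{The selection.}
Let $\lambda_i = \Lambda/(8h)^i$, which is an integer and at least $h^3$
for $i \le r$. We select parents one layer at a time, maintaining that
the image in $V_i$ of every set in the family has size at least
$\lambda_i$.

Let $i<r$, and let $S$ be one of these images. By \eqref{eq:spread}, one
of the two maps takes distinct values on some $4\lambda_{i+1}$ elements
of $S$. Let each vertex of $V_i$ select one of the two maps at random. By
Hoeffding's inequality, at least $\lambda_{i+1}$ of those elements select
the good map, except with probability $e^{-\lambda_{i+1}/2} < 1/n$. Some
selection therefore works for all sets in the family.

Finally, let each vertex of $V_r$ select one of its $D$ candidates at
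random. A given image is mapped into a given set of $P/2$ roots with
probability at most $(1-1/D)^{h^3-P}$. This is less than $2^{-P}/n$,
because $D = O(g)$. A union bound completes the proof.

\section{The Adaptive Upper Bound}

\subsection{Two Bounds for Expanders}

We use the following standard facts~\cite{hlw}. There is a constant
$d \ge 4$ such that, for every $N$, some $d$-regular multigraph on $N$
vertices has all nontrivial eigenvalues of its walk matrix in
$[-\frac12,\frac12]$. In such an \emph{expander}, at least
$\frac{d}{4}|S| \ge |S|$ edges leave any set $S$ of at most $N/2$
vertices.

\begin{lemma} \label{lem:flow}
Take an expander on $2\rho$ vertices, of which $\alpha$ are
\emph{active}. Consider flows that carry $-1$, $0$ or $1$ on each edge.
Call a vertex \emph{balanced} if it is active with net outflow $1$, or
inactive with net outflow $-1$. If $\alpha = \rho$, some flow balances
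all vertices. If some flow balances all but an $\eps$ fraction of the
vertices, then $\alpha \le \rho\,(1+(d+1)\eps)$.
\end{lemma}

\begin{proof}
If $\alpha = \rho$, the net outflow required of a set $S$ is at most
$\min\{|S|, 2\rho-|S|\}$. At least this many edges leave $S$, so the flow
exists by the max-flow min-cut theorem. For the second claim, the
required outflows sum to $2(\alpha-\rho)$, while the actual outflows sum
to zero. They differ by at most $d+1$ at each of at most $2\rho\eps$
vertices.
\end{proof}

The second bound is a version of the hitting property of expander
walks~\cite{aks}.

\begin{lemma} \label{lem:walk}
Let $B_1, \dots, B_T$ be sets of vertices in an expander, of densities
$\eps_1, \dots, \eps_T$. A uniformly random walk $x_1, \dots, x_T$ has
$x_i \notin B_i$ for all $i$ with probability at most
$\exp(-\frac38 \sum_i \eps_i)$.
\end{lemma}

\begin{proof}
Let $A$ be the walk matrix, $u$ the uniform unit vector, and $\Pi_i$ the
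projection that zeroes the coordinates in $B_i$. The probability equals
$\langle u, \Pi_T A \cdots \Pi_1 A u \rangle$. A unit vector $v$ that
vanishes on $B_i$ has $\langle u,v \rangle^2 \le 1-\eps_i$, so
$\|Av\|^2 \le \frac14 + \frac34(1-\eps_i)$. Hence
$\|\Pi_i A\| = \|A \Pi_i\| \le \exp(-\frac38 \eps_i)$.
\end{proof}

\subsection{A Tree of Slots}

The simplest adaptive system has $k$ \emph{slots}, each storing the index
of an output. Each output stores a pointer to a slot, and fires if the
slot points back. This takes $O(1 + (\lg n)/w)$ probes. To shorten the
pointers, we let each output use only a few slots. Some slots may then be
out of reach of all the outputs that should fire. We therefore provide
many more than $k$ slots, and let the memory choose which are in use.

\paragraph{The parameters.}
Let $\sigma = \lceil \sqrt{w \lg n}\, \rceil$ and $\rho = 2^\sigma$. Note
that $\rho$ exceeds any fixed power of $\lg n$. Fix the constants
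$a = 3(d+2)$ and $c = \lceil a \lg d \rceil + 15$. If $k < \rho^{c+1}$,
then $\lg n = O(\sigma)$, and the simple system is fast enough. Otherwise
define $L \ge 1$ by $\rho^{L+c} \le k < \rho^{L+c+1}$. Then
$L \le \sqrt{(\lg n)/w} \le \sigma$, so $2^L \le \rho$.

Take a complete tree of height $L$ in which every internal node has
$2\rho$ children. It has $M_\ell = (2\rho)^{L-\ell}$ nodes at height
$\ell$, the leaves being at height zero. Each node at height $\ell$ has
$q_\ell$ slots, where
\begin{equation} \label{eq:quota}
 \sum_{\ell=0}^{L} q_\ell\, \rho^{L-\ell} = k, \qquad
 \rho^3 \le q_\ell \le 2\rho^3 \ \text{ for } \ell \ge 1, \qquad
 \rho^c/2 \le q_0 < \rho^{c+1}.
\end{equation}
To find these numbers, write $k - \sum_{\ell \ge 1} \rho^{3+L-\ell}$ in
base $\rho$. Add $\rho^3$ to each of the $L$ lowest digits to get
$q_L, \dots, q_1$, and let the remaining digits form $q_0$. By
\eqref{eq:quota}, a subtree that keeps $\rho$ children of each of its
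internal nodes has exactly $k$ slots. At most $4\rho^{L+2}$ of them
belong to internal nodes.

\paragraph{The graph.}
Join each output to $\rho^2$ independent, uniformly random nodes at each
height. Let $\delta = 1/(8\rho)$. With positive probability, the
following hold for every $\ell$:
\begin{itemize}
\item[(A)] Any $M_\ell$ outputs and any set of at least $\delta M_\ell$
  nodes at height $\ell$ have an edge between them.
\item[(B)] Every node at height $\ell$ has at most $2\rho^2 n/M_\ell$
  neighbors.
\end{itemize}
Indeed, (A) fails at height $\ell$ with probability at most
$(2n\,e^{-\rho/8})^{M_\ell}$. Since $M_\ell \le \rho^{L+1} \le n$, a
Chernoff bound shows that (B) fails at a given node with probability at
most $e^{-\rho^2/3}$. Fix a graph that satisfies (A) and (B).

Each node numbers its neighbors consecutively. The \emph{fingerprint} of
a neighbor is its number modulo $\Phi = \rho^{c+4}$. Since $n \le 3k$, we
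have
\begin{equation} \label{eq:finger}
 2\rho^2 n / \Phi ~\le~ \rho^L.
\end{equation}
By (B), the neighbors of a leaf have distinct fingerprints. This need not
hold at an internal node. There we also use the index of the output,
written with $L' = L+c+2$ digits in base $\rho$.

\paragraph{The memory.}
The memory consists of the following fields, each in its own cells:
\begin{enumerate}
\item for each output, a pointer to a slot of an adjacent node
  ($O(\sigma)$ bits);
\item for each slot, a fingerprint ($O(\sigma)$ bits);
\item for each slot of an internal node, an $L' \times \rho$ matrix of
  bits, meant to have a single one in each row and so to spell out an
  index;
\item for each node, a bit saying whether it is active (the root always
  is);
\item for each internal node, a flow on a fixed expander whose vertices
  are its children (two bits per edge, with the unused pattern read as
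  zero).
\end{enumerate}

An internal node has two kinds of \emph{checks}, each reading $O(1)$
bits. A \emph{flow check} verifies that one child is balanced. A
\emph{pair check} verifies that two given entries, in the same row of one
of the node's matrices, are not both one. There are $2\rho$ flow checks
and at most $m = 2\rho^6$ pair checks. Combine them into $m$
\emph{tests}, each made of one check of each kind. We do this so that
every pair check occurs, and all flow checks occur equally often.

Fix an expander on $\{1,\dots,m\}$. It has $W = m\,d^{aL-1}$ walks with
$aL$ vertices. Since $2^L \le \rho$, we have $W \le \rho^{c-8}$. The
$i$-th slot of a leaf is assigned walk number $i \bmod W$. This walk
names $a$ tests for each of the $L$ proper ancestors of the leaf.

\paragraph{The algorithm.}
An output $j$ reads its pointer, and does not fire if the pointer is
invalid. Otherwise the pointer names a slot of a node $v$. The output
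fires if all of the following hold:
\begin{enumerate}
\item $v$ and all its ancestors are active;
\item the slot stores the fingerprint of $j$ at $v$;
\item if $v$ is internal, the slot's matrix has ones in the $L'$ entries
  that spell out $j$;
\item if $v$ is a leaf, all tests named by the slot's walk pass.
\end{enumerate}
This takes $O(1 + \sigma/w + L) = O(1+\sqrt{(\lg n)/w})$ probes. The
upper bound of Theorem~\ref{thm:adaptive} now follows from two lemmas,
proved in the next two sections.

\begin{lemma} \label{lem:sound}
On every memory, at most $k$ outputs fire.
\end{lemma}

\begin{lemma} \label{lem:complete}
For every set $U$ of $k$ outputs, there is a memory on which all of $U$
fires.
\end{lemma}

\subsection{An Averaging Argument}

We prove Lemma~\ref{lem:sound}. Fix a memory. Let $\eps_v$ be the
fraction of tests that fail at the internal node $v$, and let $\fire(v)$
be the number of outputs that fire using a slot of the node $v$.

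Build a subtree from the root down. At each internal node $v$, keep all
active children, and add arbitrary others if there are fewer than $\rho$.
This subtree contains every node with $\fire(v) > 0$. By
Lemma~\ref{lem:flow}, the number $n_v$ of children kept satisfies
\[ \rho ~\le~ n_v ~\le~ \min\{\, 2\rho,\ \rho\, e^{(d+1)\eps_v} \,\}. \]
Descend along a random path $v_L, \dots, v_0$, choosing a uniformly
random kept child at each step. The total number of firing outputs is the
expectation of
\[ \Sigma ~=~ \sum_{\ell=0}^{L} \fire(v_\ell) \prod_{i > \ell} n_{v_i}. \]
We show that $\Sigma \le k$ on \emph{every} path. Let
$s = \sum_{\ell \ge 1} \eps_{v_\ell}$.

\paragraph{Paths with no failed test.}
If $s=0$, then $n_{v_i} = \rho$ for all $i \ge 1$. Every matrix row on
the path has at most one entry equal to one, so an internal slot serves
at most one output. So does a slot of the leaf, because the neighbors of
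a leaf have distinct fingerprints. By \eqref{eq:quota}, $\Sigma \le k$.

\paragraph{Paths with a failed test.}
If $s>0$, then $s \ge 1/m$. By Lemma~\ref{lem:walk}, the fraction of
walks on which all tests pass is at most $e^{-3as/8} \le e^{-(d+2)s}$.
Therefore $\fire(v_0) \le (q_0+W)\, e^{-(d+2)s}$. The leaf's term in
$\Sigma$ is then at most
\[ (q_0+W)\, e^{-(d+2)s} \cdot \rho^L e^{(d+1)s}
   ~\le~ \rho^L \Big( q_0 - \frac{q_0}{2m} + W \Big). \]

An internal slot may now serve many outputs, but they all have the same
fingerprint. By (B), a slot at height $\ell$ serves at most
$1 + 2\rho^2 n/(M_\ell \Phi)$ outputs. For $\ell \ge 1$ we also have
$\prod_{i>\ell} n_{v_i} \le M_\ell \le \rho^L$. Using \eqref{eq:finger},
the term for height $\ell$ is at most
\[ 2\rho^3 \big( M_\ell + 2\rho^2 n/\Phi \big) ~\le~ 4\rho^{L+3}. \]

Adding up the terms gives
\[ \Sigma ~\le~ \rho^L \Big( q_0 - \frac{q_0}{2m} + W + 4L\rho^3 \Big). \]
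The loss $q_0/(2m)$ is at least $\rho^{c-6}/8$, while the gain
$W + 4L\rho^3$ is at most $2\rho^{c-8}$. Thus
$\Sigma \le \rho^L q_0 \le k$.

\subsection{A Matching Argument}

We prove Lemma~\ref{lem:complete}. For a set $Y$ of nodes, let $q(Y)$ be
its number of slots, and let $\Gamma(Y)$ be its set of neighbors in $U$.
We find a subtree whose $k$ slots can be matched to $U$. The first step
is the usual pruning of a maximal non-expanding set.

\paragraph{The pruning.}
Choose a set $Z$ of nodes that maximizes $q(Z)$ subject to
$|\Gamma(Z)| \le q(Z) \le 3k/4$. The empty set qualifies, so $Z$ exists.

At every height, $Z$ contains less than a $\delta$ fraction of the nodes.
Otherwise (A) would give $|\Gamma(Z)| \ge k - M_0 > 3k/4$. The whole tree
has at most $2^L k \le \rho k$ slots, so $q(Z) \le \delta\rho k = k/8$.
It follows that
\begin{equation} \label{eq:expand}
 Y \cap Z = \emptyset,\ \ q(Y) \le 5k/8 \quad\Longrightarrow\quad
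 |\Gamma(Y)| \ge q(Y),
\end{equation}
since otherwise $Z \cup Y$ would be a better choice than $Z$.

\paragraph{The subtree.}
Call a node \emph{dead} if it lies in $Z$ or has more than $\rho$ dead
children. If $\beta_\ell$ is the fraction of dead nodes at height $\ell$,
then $\beta_0 \le \delta$ and $\beta_\ell \le \delta + 2\beta_{\ell-1}$.
Thus $\beta_L \le 2^{L+1}\delta \le 1/4$, and the root is not dead.

Starting at the root, keep $\rho$ children that are not dead at each kept
internal node. The set $T$ of kept nodes is disjoint from $Z$. It has
$\rho^{L-\ell} \ge 8\delta M_\ell$ nodes at height $\ell$, and
$q(T) = k$.

\paragraph{The matching.}
By Hall's theorem, the slots of $T$ can be matched perfectly to $U$,
along edges of the graph, if $|\Gamma(Y)| \ge q(Y)$ for all
$Y \subseteq T$. By \eqref{eq:expand}, we may assume $q(Y) > 5k/8$. Let
$X = U \setminus \Gamma(Y)$. We must show that
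$|X| \le q(T \setminus Y)$, and we may assume $X \ne \emptyset$.

The internal nodes of $T$ have at most $4\rho^{L+2} \le k/8$ slots, so
$Y$ contains at least half of the leaves of $T$. There is no edge between
$X$ and $Y$, so (A) gives $|X| < M_0$. Since $M_L = 1$, there is an
$\ell \ge 1$ with $M_\ell \le |X| < M_{\ell-1}$. By (A) again, $Y$ has
fewer than $\delta M_\ell$ nodes at height $\ell$. It therefore misses at
least half of the nodes of $T$ at that height, and
\[ q(T \setminus Y) ~\ge~ \rho^3 \cdot \rho^{L-\ell}/2
   ~\ge~ \rho^{L-\ell+2} ~\ge~ M_{\ell-1} ~>~ |X|. \]

Given the matching, we make exactly the nodes of $T$ active. At each
internal node of $T$ we write a flow that balances all children, which
exists by Lemma~\ref{lem:flow}. Each output of $U$ points to its matched
slot. That slot stores the output's fingerprint and, at an internal node,
the matrix that spells out its index. All tests at the nodes of $T$ pass,
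so every output of $U$ fires.

\end{document}
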